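\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfE}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Weakening essentially undecidable Theories]{Weakening essentially undecidable Theories\\ by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pakhomov, Murwanashyaka and Visser proved that every recursively enumerable
essentially undecidable theory has another such theory strictly below it in the
interpretability ordering. We give a short proof by counting and compactness.
It needs neither quantifier elimination nor the complexity of index sets.
\end{abstract}

\maketitle

\section{Introduction}
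Can an essentially undecidable theory always be weakened without ceasing to be
essentially undecidable? For recursively enumerable (RE) theories, compared by
interpretability, Pakhomov, Murwanashyaka and Visser showed that it can.
See \cite{pmv}.

\begin{theorem}[Pakhomov, Murwanashyaka, Visser]\label{main}
Every essentially undecidable RE theory $U$ interprets an essentially undecidable
RE theory that does not interpret $U$. So, among these theories, none is minimal
under interpretability.
\end{theorem}

Two proofs are given in \cite{pmv}. Both rest on a quantifier elimination, going
back to Janiczak \cite{jan}, for a theory $\mathsf J$ of one equivalence relation.
The first uses the resulting decision procedure and normal form to diagonalise
against all translations. The second uses, in addition, a construction of
Shoenfield \cite{sho} and the $\Sigma^0_3$-completeness of the set of indices of
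recursive sets. The methods of \cite{pmv} were carried over to effectively
inseparable theories by Cheng \cite{che} and to essentially hereditarily
undecidable theories by Visser \cite{ehu}. An earlier analogue in recursion theory
is the density of the Medvedev degrees of $\Pi^0_1$ classes, due to Cenzer and
Hinman \cite{ch}.

Our proof keeps the outline of the first proof in \cite{pmv}. One codes a
recursively inseparable pair by the class sizes of an equivalence relation, leaves
a gap in the sizes for each translation, and takes the infimum of the resulting
theory with $U$. What is new is the way in which the gaps are found. If we forbid
\emph{all} finite class sizes above $m$, only countably many countable models
remain. This is too few for an essentially undecidable RE theory, so the
prohibition is inconsistent with any given translation of $U$. A proof of the
inconsistency uses only finitely many of the forbidden sizes, and these give the
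gap. No analysis of the formulas of the language is required.

The argument yields the following lemma. It is somewhat stronger than its
counterpart in \cite[Section~4.2]{pmv}, which states that $W$ itself does not
interpret $U$.

\begin{lemma}\label{key}
Let $U$ be an essentially undecidable RE theory. There is an essentially
undecidable RE theory $W$, in the language of one binary relation symbol $\sfE$,
such that no consistent extension of $W$ in this language interprets $U$.
\end{lemma}

Section~\ref{prelim} fixes the terminology and derives Theorem~\ref{main} from
Lemma~\ref{key}. The lemma is proved in Section~\ref{construction}.

\section{Theories and Translations}\label{prelim}
We work in one-sorted first-order logic with identity, and all signatures are
finite. \emph{Countable} includes finite. A theory is \emph{essentially
undecidable} if it is consistent and has no consistent decidable extension in its
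own language.\footnote{Admitting inconsistent theories would not affect
Theorem~\ref{main}, since they lie strictly above Robinson's $\mathsf Q$.}

As in \cite{pmv}, translations may be piecewise, multidimensional and relativised,
may have parameters, and need not preserve identity. Definitions can be found in
\cite{onq}. We treat the parameters of a translation $\tau$ as finitely many fresh
constants $\vec c$, and we put
\[ U^\tau := \{\phi^\tau \mid \phi \text{ is a sentence and } U\vdash\phi\}. \]
Thus $V$ \emph{interprets} $U$, in symbols $V\rhd U$, if there are a translation
$\tau$ and a $V$-formula $\alpha$ such that $V\vdash\exists\vec x\,\alpha(\vec x\,)$
and $V+\alpha(\vec c\,)\vdash U^\tau$. In that case, if $V$ is consistent, so is
$V+U^\tau$. The relation $\rhd$ is transitive.

Very little about translations will matter. Those between two given signatures can
be effectively listed, $\phi^\tau$ is computable from $\phi$ and $\tau$, and
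$\phi\mapsto\phi^\tau$ commutes with the propositional connectives, including
$\bot$. The next observation goes back to Tarski. See \cite[Chapter~I]{tmr}.

\begin{lemma}\label{transfer}
If $U$ is essentially undecidable, then so is every consistent theory that
contains $U^\tau$.
\end{lemma}

\begin{proof}
Suppose that such a theory has a consistent decidable extension $T$. The recursive
set $\{\phi\mid T\vdash\phi^\tau\}$ contains the theorems of $U$, is closed under
modus ponens, and omits $\bot$. So it is a consistent decidable extension of $U$,
which is impossible.
\end{proof}

The passage from Lemma~\ref{key} to Theorem~\ref{main} is the one in
\cite[Section~2]{pmv}. We include it to keep the paper self-contained.

\begin{proof}[Proof of Theorem~\ref{main} from Lemma~\ref{key}]
Take $W$ as in the lemma, where we assume that $\sfE$ is not a symbol of $U$. Let
$P$ be a fresh propositional letter and let
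\[ V := \{P\to\phi\mid U\vdash\phi\}+\{\neg P\to\psi\mid W\vdash\psi\}. \]
This theory is RE. We have $U\rhd V$, by reading $P$ as true and $\sfE$ as
identity. In particular, $V$ is consistent. We also have $W\rhd V$, by reading $P$
as false and giving the symbols of $U$ trivial meanings (a parameter serves as the
value of all functions and constants). Since $W$ does not interpret $U$, neither
does $V$.

Suppose that $T$ is a consistent decidable extension of $V$. Then $T+P$ and
$T+\neg P$ are decidable and one of them is consistent. Restricting it to the
appropriate language, we get a consistent decidable extension of $U$ or of $W$.
There is none, so $V$ is essentially undecidable.
\end{proof}

The interpretation of $V$ in $U$ uses none of the optional features listed above,
while $V$ fails to interpret $U$ even when all are allowed. Hence the theorem holds
for every combination of these features.

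\section{The Construction}\label{construction}
We first recall a classical fact and then build $W$.

\subsection{A Result from the Folklore}
The following is a version for theories of the familiar fact that a non-empty
$\Pi^0_1$ subclass of $2^\omega$ without recursive members is perfect. See
\cite{js} for that setting.

\begin{lemma}\label{count}
An essentially undecidable RE theory has uncountably many pairwise non-isomorphic
countable models.
\end{lemma}

\begin{proof}
Complete RE theories are decidable. So every consistent finite extension $T$ of
the given theory is incomplete, and splits into two consistent finite extensions
$T+\phi$ and $T+\neg\phi$. Iterating, we obtain a full binary tree of theories. The
union along each branch is consistent and so has a countable model. Models from
different branches disagree on some sentence.
\end{proof}

\subsection{A Proof of Lemma~\ref{key}}
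For $n\geq 1$, let $\sfA_n$ say that some $\sfE$-class has exactly $n$ elements.
For $1\leq m<k\leq\infty$, let
\[ \Gap(m,k) := \text{``$\sfE$ is an equivalence relation''}
   +\{\neg\sfA_n\mid m<n<k\}. \]
Fix disjoint RE sets $\mathcal Y$ and $\mathcal Z$ such that no recursive set
contains $\mathcal Y$ and is disjoint from $\mathcal Z$. Kleene's example will do:
the sets of programs that, on their own index, halt with output $0$ and with output
$1$, respectively.

\begin{proof}[Proof of Lemma~\ref{key}]
List effectively as $\tau_0,\tau_1,\dots$ the translations of the language of $U$
into the language of $\sfE$. We claim that, for all $i$ and $m$,
\begin{equation}\label{star}
\Gap(m,\infty)+U^{\tau_i} \text{ is inconsistent.}\tag{$*$}
\end{equation}
Indeed, a countable model of $\Gap(m,\infty)$ is determined up to isomorphism by
$m+1$ countable cardinals, namely its numbers of classes of sizes $1,\dots,m$ and
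$\aleph_0$. In each such model, there are countably many ways to choose the
parameters of $\tau_i$. So the RE theory in \eqref{star} has only countably many
countable models up to isomorphism. If it were consistent, it would have
uncountably many, by Lemmas~\ref{transfer} and~\ref{count}. This proves the claim.

By compactness, $\Gap(m,k)+U^{\tau_i}$ is inconsistent for some finite $k>m$. We
can compute such a $k$ from $i$ and $m$, by searching for a pair consisting of a
number $k>m$ and a proof of $\bot$ in this theory. Starting from $F(0):=1$, we thus
obtain a strictly increasing recursive function $F$ such that, for all $i$,
\begin{equation}\label{starstar}
\Gap(F(i),F(i+1))+U^{\tau_i} \text{ is inconsistent.}\tag{$**$}
\end{equation}
Let $W$ be the RE theory
\[ \bigcup_{i}\Gap(F(i),F(i+1))
   +\{\sfA_{F(i)}\mid i\in\mathcal Y\}
   +\{\neg\sfA_{F(i)}\mid i\in\mathcal Z\}. \]
An equivalence relation with one class of size $F(i)$ for each $i\in\mathcal Y$,
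and no other classes, is a model of $W$.

Now let $T$ be any consistent extension of $W$ in the same language. The set
$\{i\mid T\vdash\sfA_{F(i)}\}$ contains $\mathcal Y$ and is disjoint from
$\mathcal Z$, so $T$ is undecidable. By \eqref{starstar}, $T+U^{\tau_i}$ is
inconsistent for every $i$, so $T$ does not interpret $U$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The search that defines $F$ is uniform in an index of $U$. So, as in the first
proof in \cite{pmv}, indices of $W$ and of the strictly weaker theory $V$ can be
computed from an index of $U$.
\end{remark}

\begin{remark}
Here is why Janiczak's theorem is no longer needed. The diagonalisation in
\cite[Section~4.2]{pmv} runs through all patterns of small class sizes and looks,
for each, for a translated theorem of $U$ that is \emph{unprovable} from
$\mathsf J$ and that pattern. It uses the decision procedure to recognise such a
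sentence, and the normal form to see that the sentence stays unprovable when the
later axioms are added. We look for an \emph{inconsistency} instead. An
inconsistency is recognised by proof search, and it survives the addition of any
axioms.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ch}
D.~Cenzer and P.~G. Hinman,
\emph{Density of the Medvedev lattice of $\Pi^0_1$ classes},
Archive for Mathematical Logic \textbf{42} (2003), 583--600.

\bibitem{che}
Y.~Cheng,
\emph{There are no minimal effectively inseparable theories},
Notre Dame Journal of Formal Logic \textbf{64} (2023), 425--439.

\bibitem{jan}
A.~Janiczak,
\emph{Undecidability of some simple formalized theories},
Fundamenta Mathematicae \textbf{40} (1953), 131--139.

\bibitem{js}
C.~G. Jockusch and R.~I. Soare,
\emph{$\Pi^0_1$ classes and degrees of theories},
Transactions of the American Mathematical Society \textbf{173} (1972), 33--56.

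\bibitem{pmv}
J.~Murwanashyaka, F.~Pakhomov and A.~Visser,
\emph{There are no minimal essentially undecidable theories},
Journal of Logic and Computation \textbf{34} (2024), 1159--1171.
Section numbers refer to the preprint arXiv:2207.08174.

\bibitem{sho}
J.~R. Shoenfield,
\emph{Degrees of formal systems},
Journal of Symbolic Logic \textbf{23} (1958), 389--392.

\bibitem{tmr}
A.~Tarski, A.~Mostowski and R.~M. Robinson,
\emph{Undecidable Theories},
North-Holland, Amsterdam, 1953.

\bibitem{onq}
A.~Visser,
\emph{On $\mathsf Q$},
Soft Computing \textbf{21} (2017), 39--56.

\bibitem{ehu}
A.~Visser,
\emph{Essential hereditary undecidability},
arXiv:2212.03565, 2022.

\end{thebibliography}

\end{document}
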